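\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tc}{top}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
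\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathcal P}
\newcommand{\wt}{\widetilde}

\title[Affine curves and the conjectures of Eisenbud and Evans]{The conjectures of Eisenbud and Evans over subrings of polynomial rings and families of affine curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative Noetherian ring of dimension $d\ge1$. Banerjee raised the question whether the three conjectures of Eisenbud and Evans hold for the Noetherian rings of dimension $d+1$ between $R$ and $R[T]$, and proved them for geometric subrings. We show that each conjecture can fail, for every $d\ge 1$ and in every characteristic. On the other hand, all three hold whenever the generic fibres have only cuspidal singularities, and no other singularity can be allowed. More generally, we determine the affine curves, with smooth and geometrically connected normalization, that can replace the affine line in the conjectures. They are the cuspidal rational curves whose points at infinity have degrees with greatest common divisor one.
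\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring of dimension $d\geq 1$, and let $A$ be a Noetherian $R$-algebra of dimension $d+1$. For a finitely generated $A$-module $M$, write $\mu_\p(M)$ for the least number of generators of $M_\p$. We study the following statements, which Eisenbud and Evans \cite{EEC} conjectured for $A=R[T]$.
\begin{enumerate}
\item[(C1)] If $\mu_\p(M)\ge d+1$ for all $\p\in\Spec A$, then $M$ has a basic element.
\item[(C2)] Every finitely generated projective $A$-module of rank $\ge d+1$ is cancellative.
\item[(C3)] Every finitely generated $A$-module $M$ is generated by
\[e(M)=\sup\{\mu_\p(M)+\dim A/\p:\ \p\in\Spec A,\ \dim A/\p\le d\}\]
elements.
\end{enumerate}
For $R[T]$ they are theorems of Sathaye \cite{Sa}, Mohan Kumar \cite{MK1} and Plumstead \cite{P}. Banerjee \cite{B} raised the problem of their validity for the Noetherian rings $R\subset A\subset R[T]$ of dimension $d+1$. He proved all three for \emph{geometric subrings}, that is, when $A_s=R_s[T]$ for a non-zero divisor $s\in R$.

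We show that the general problem has a negative answer, and we find the exact condition on the generic fibres that guarantees a positive one. The same method applies to algebras that are not contained in $R[T]$.

\subsection{Literature survey}
Bhatwadekar and Roy \cite{BR} and Rao \cite{R} proved splitting and cancellation theorems for birational overrings of $R[T]$. Rao and Sarwar \cite{RS} treated Rees algebras. For geometric subrings of $R[T,1/f]$, splitting is proved in \cite{BBP} and cancellation in \cite{B}. Stability over positively graded domains is studied in \cite{B2}.

The closest later work is that of Garg and Gupta \cite{GG} on \emph{graded} $R$-subalgebras $A$ of $R[T,T^{-1}]$. For a projective module $P$ of rank $\ge d+1$, they prove that the elementary group acts transitively on the unimodular elements of $A\oplus P$. They also prove that $P$ has a unimodular element if its determinant is extended from $R$. They note, using an example of Bhatwadekar et al., that their general splitting question can have a negative answer when the grading is dropped.

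Swan \cite{Sw}, Bhatwadekar \cite{Bh} and Gubeladze \cite{G} studied descent along subintegral extensions. For projective modules, and generic fibres whose normalization is open in the affine line, our positive results are close to what this descent and the overring theorems give together. Our contribution on the positive side is the treatment of arbitrary modules, and of curves with no rational point at infinity. The converse shows that the resulting class of curves is complete.

\subsection{Our approach}
We use Plumstead's pair of localizations, at $s$ and at $1+sR$, and Quillen's idea \cite{Q} of evaluating a homotopy at a suitable parameter. Over a singular generic fibre a torsion-free module need not be projective, so we do not patch it with automorphisms. We prove instead that basic elements over $A_s$ are dense in the $s$-adic topology (Proposition \ref{approx}). This gives both (C1) and (C3). The input is a transitivity theorem for unimodular rows, proved by extending a row to $\PP^1$ with a general position argument in the spirit of \cite[Lemma 4.1]{BR}.

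The counterexamples are detected by the class in $K_0$ of one smooth point. To pass from this class to a stably free module, we adapt Mohan Kumar's patching construction \cite{MK2}.

\subsection{Main results}
An affine curve is \emph{cuspidal} if its normalization map is bijective and preserves residue fields. It is \emph{admissible} if, in addition, its normalization is an open subset of $\PP^1$ with trivial Picard group. An $R$-algebra is admissible if its generic fibres are admissible curves or points, and two mild conditions hold (Definition \ref{adm}).

\begin{theorem}\label{A}
Statements \textup{(C1), (C2)} and \textup{(C3)} hold for every admissible $R$-algebra $A$ of dimension $d+1$. Moreover, $\E(A\oplus P)$ acts transitively on $\Um(A\oplus P)$ for every projective $A$-module $P$ of rank $\ge d+1$.
\end{theorem}

\begin{theorem}\label{B}
Let $C$ be an affine curve over a field $K$, with smooth and geometrically connected normalization. Fix one of \textup{(C1), (C2), (C3)}. It holds for $R\otimes_KC$, for all Noetherian $K$-algebras $R$ of finite positive dimension, if and only if $C$ is admissible.
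\end{theorem}

For subrings of $R[T]$ we obtain the following answer to Banerjee's problem.

\begin{corollary}\label{C}
\begin{enumerate}[\rm(1)]
\item All three statements hold for every Noetherian ring $R\subset A\subset R[T]$ of dimension $d+1$ whose one-dimensional reduced generic fibres are cuspidal.
\item If a $K$-subalgebra $K\ne C\subset K[T]$ is not cuspidal, then each statement fails for some ring $R\otimes_KC\subset R[T]$.
\item For every field $K$ and every $d\ge1$, each statement fails for $R[T^2-T,\,T^3-T^2]$, with $R$ a suitable regular domain of dimension $d$ containing $K$.
\end{enumerate}
\end{corollary}

Section \ref{s2} contains the definitions and the results that we quote. The three parts of Theorem \ref{A} are Theorems \ref{basic}, \ref{cancel} and \ref{gen}, proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. Section \ref{s6} contains the counterexamples and the proofs of Theorem \ref{B} and Corollary \ref{C}.

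\section{Preliminaries}\label{s2}

\noindent\textbf{Convention.} Unless stated otherwise, rings are commutative and Noetherian, modules are finitely generated, and projective modules have constant rank. The ring $R$ has dimension $d\ge1$. Automorphisms act on the right. A \emph{curve} over a field $K$ is a finitely generated $K$-domain $C$ of dimension one, and $\wt C$ is its normalization.

An element $x\in M$ is \emph{basic} at $\p$ if its image in $M\otimes k(\p)$ is non-zero, and basic if this holds at every prime. The basic elements of a projective module $P$ are its unimodular elements, and they form the set $\Um(P)$. The group $\E(A\oplus P)$ is generated by the maps $(a,p)\mapsto(a+\phi(p),p)$ and $(a,p)\mapsto(a,p+aq)$, with $\phi\in P^*$ and $q\in P$. For $P=A^{r-1}$ it is $\E_r(A)$. Each of its elements is $\epsilon(1)$ for some $\epsilon(X)\in\E((A\oplus P)[X])$ with $\epsilon(0)=1$.

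\begin{definition}\label{curve}
A curve $C$ over $K$ is \emph{cuspidal} if exactly one maximal ideal of $\wt C$ lies over each maximal ideal of $C$, and the two residue fields are equal. Thus normal curves are cuspidal. The curve is \emph{admissible} if it is cuspidal, $\Spec\wt C$ is $K$-isomorphic to an open subset of $\PP^1_K$, and $\Pic\wt C=0$.
\end{definition}

The last condition says that the degrees of the missing points have greatest common divisor one. When $\wt C$ is a principal ideal domain, $C$ is cuspidal if and only if
\begin{equation}\label{cusp}
\wt C=C+g\wt C\quad\text{and}\quad g^\nu\wt C\subset C\qquad\text{for some }0\neq g\in\wt C,\ \nu\ge1 .
\end{equation}
Indeed, if $C$ is cuspidal, take for $g$ a generator of the radical of the conductor. Conversely, \eqref{cusp} gives $\wt C_g=C_{g^\nu}$ and $\wt C/g\wt C=C/(C\cap g\wt C)$. It follows that admissible curves remain admissible under field extensions.

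\begin{definition}\label{adm}
A ring $A\supset R$ is an \emph{admissible $R$-algebra} if:
\begin{enumerate}[(1)]
\item every minimal prime of $A$ contracts to a minimal prime of $R$;
\item $(A_{\rm red})_s$ is a finitely generated $R_s$-algebra, for some $s\in R$ lying in no minimal prime;
\item for each minimal prime $\p$ of $R$, the ring $(A\otimes_Rk(\p))_{\rm red}$ is either $k(\p)$ or an admissible curve over $k(\p)$.
\end{enumerate}
\end{definition}

For subrings of $R[T]$ only the singularities matter.

\begin{lemma}\label{sub}
A Noetherian ring $R\subset A\subset R[T]$ is admissible if and only if its one-dimensional reduced generic fibres are cuspidal. The normalization of each such fibre is a polynomial ring.
\end{lemma}
\begin{proof}
Each minimal prime of $A$ is contracted from a minimal prime $\p R[T]$ of $R[T]$, which gives (1). For the rest we may take $R$ reduced and then, after inverting a non-zero divisor and passing to a factor, a domain with fraction field $K$. Suppose that $A\ne R$, and invert the leading coefficient of a non-constant $a\in A$. Then $R[T]$, and hence $A$, is finite over $R[a]$. This gives (2). Put $C=A\otimes_RK$. By L\"uroth's theorem $C$ is rational. As $K[T]$ is finite over $\wt C$, the latter has a single place at infinity, and this place is rational. So $\wt C$ is a polynomial ring.
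\end{proof}

\begin{example}\label{ex}
The following algebras are admissible.
\begin{enumerate}[(1)]
\item The geometric subrings of $R[T]$ and of $R[T,1/f]$ considered in \cite{B}.
\item Noetherian graded $R$-subalgebras of $R[T,T^{-1}]$. Their reduced generic fibres are the algebras of submonoids of $\Z$.
\item Normal Noetherian rings between $R$ and $R[T]$.
\item The ring $\{f\in R[T]:f'(0)=f'(1)=0\}$, whose fibres have two cusps.
\item $R\otimes_{\mathbb Q}C$, where $R\supset\mathbb Q$ and $\Spec C=\PP^1_{\mathbb Q}\setminus\{(T^2+1)(T^3-2)=0\}$. This curve is not an open subset of the affine line.
\end{enumerate}
\end{example}

We need a relative form of the normal admissible curves.

\begin{definition}\label{std}
An algebra $B$ over a ring $D$ is \emph{standard} if either $B=D$, or $\Spec B=\PP^1_D\setminus V(h)$ for a form $h\in D[T_0,T_1]$ of positive degree such that:
\begin{enumerate}[(a)]
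\item some form $h'$ of positive degree has no zero in common with $h$ on $\PP^1_D$;
\item $D[T_0,T_1]_h$ has a homogeneous unit $\ell$ of degree one, for which the row $\omega=(T_0/\ell,T_1/\ell)$ belongs to $e_1\E_2(B)$.
\end{enumerate}
\end{definition}

Standard algebras are preserved by arbitrary base change, and $\dim B\le\dim D+1$.

\smallskip
\noindent\textbf{Notation.} Let $A$ be reduced and admissible. The minimal primes $\p_i$ of $R$ correspond bijectively to the minimal primes $\q_i$ of $A$. Put $d_i=\dim R/\p_i$, $K_i=k(\p_i)$ and $C_i=A\otimes_RK_i$. The dimension inequality \cite[Theorem 15.5]{Ma} gives $\dim A/\q_i\le d_i+1$. A non-zero divisor $s\in R$ is a non-zero divisor of $A$, so $\dim A/sA\le d$. To \emph{enlarge} $s$ is to multiply it by a non-zero divisor of $R$. Put $D_i=(R/\p_i)_s$ and $A_i=(A/\q_i)_s$.

\begin{lemma}\label{structure}
After enlarging $s$, we have $R_s=\prod D_i$ and $A_s=\prod A_i$, and there are standard $D_i$-algebras $B_i$ with $A_i\subset B_i\subset B_i\otimes_{D_i}K_i=\wt C_i$ such that
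\begin{equation}\label{star}
B_i=A_i+g_iB_i\quad\text{and}\quad g_i^\nu B_i\subset A_i\qquad\text{for some }0\ne g_i\in B_i,\ \nu\ge1 .
\end{equation}
These properties persist when $s$ is enlarged further.
\end{lemma}
\begin{proof}
The product decompositions hold once $R_s$ contains the idempotents of $\prod K_i$. We may assume that each $A_i$ is finitely generated over $D_i$. Any non-zero element of $D_i$ can be inverted by enlarging $s$. If $C_i=K_i$, we can therefore arrange $A_i=D_i$, and we take $B_i=D_i$ and $g_i=1$.

Otherwise $\wt C_i$ is standard over $K_i$. Indeed, $h'$ can be any form of positive degree coprime to $h$, and $\ell$ exists because $\mathcal O(1)$ is trivial on $\Spec\wt C_i$. The ring $\wt C_i/(T_1/\ell)$ is $0$ or $K_i$. So the first entry of $\omega$ is congruent to a non-zero constant modulo the second, which gives (b).

These data involve finitely many denominators, so they define a standard $D_i$-algebra $B_i$ after enlarging $s$. Enlarging $s$ again, we may assume that $B_i$ contains $A_i$ and the element $g_i$ of \eqref{cusp}, and that $B_i$ is a finite $A_i$-module. It suffices to check \eqref{star} on finitely many module generators. Hence it follows from \eqref{cusp} after one more enlargement.
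\end{proof}

We shall often use that, for $S=1+sR$, the element $s$ lies in the Jacobson radical of $S^{-1}R$. Consequently
\begin{equation}\label{drop}
\dim S^{-1}R_s\le\dim R-1 .
\end{equation}

The next theorem is the general position theorem of Eisenbud and Evans \cite{EE}, with Plumstead's generalized dimension functions \cite{P}.

\begin{theorem}\label{EE}
Let $A$ be a ring and $M$ an $A$-module. Let $\CP\subset\Spec A$ be a finite disjoint union of pieces, each of which is the spectrum of a localization of a quotient of $A$. For $\p\in\CP$, let $\delta(\p)$ be the dimension of the closure of $\p$ in its piece.
\begin{enumerate}[\rm(1)]
\item Suppose that $\mu_\p(M)>\delta(\p)$ on $\CP$, and that $(a,x)\in A\oplus M$ is basic on $\CP$. Then $x+ax'$ is basic on $\CP$ for some $x'\in M$.
\item If $\mu_\p(M)+\delta(\p)\le m$ on $\CP\cap\Supp M$, then some $m$ elements of $M$ generate $M_\p$ for all $\p\in\CP$.
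\end{enumerate}
\end{theorem}

Part (2) is Forster's induction: only finitely many primes attain the bound $m$, and one divides $M$ by an element that is basic at these.

We also quote three results on elementary groups. The first is the dilation principle \cite[Proposition 3.1]{BBR}. The second is the local-global principle \cite[Theorem 4.8]{CR}. The third is due to Gubeladze; see \cite[Theorem 5.2]{G}. A finite extension is \emph{subintegral} if it is obtained by successively adjoining elements whose squares and cubes lie in the preceding ring.

\begin{theorem}\label{tools}
Let $A$ be a ring, $P$ a projective $A$-module of rank $\ge2$, and $V=A\oplus P$.
\begin{enumerate}[\rm(1)]
\item Let $c\in A$ be such that $P_c$ is free, and let $\theta(Y)\in\E(V_c[Y])$ satisfy $\theta(0)=1$. For all large $k$, the automorphism $\theta(c^kY)$ is the localization of an element of $\E(V[Y])$.
\item Let $w\in\Um(V[X])$. If $w\in w(0)\E(V_\m[X])$ for all maximal ideals $\m$ of $A$, then $w\in w(0)\E(V[X])$.
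\item Let $A\subset A^+$ be subintegral, $r\ge3$ and $v\in\Um_r(A)$. If $v\in e_1\E_r(A^+)$, then $v\in e_1\E_r(A)$.
\end{enumerate}
\end{theorem}

\section{Existence of basic elements}\label{s3}

We begin with unimodular rows over a standard algebra. For $D[T]$ part (1) below is Suslin's theorem, and for $D[T,1/f]$ it is contained in \cite{R}.

\begin{proposition}\label{rows}
Let $B$ be a standard $D$-algebra, $r\ge\dim D+2$ and $v\in\Um_r(B)$.
\begin{enumerate}[\rm(1)]
\item If $r\ge3$, then $v\in e_1\E_r(B)$.
\item If $r\ge3$ or $D$ is a field, then $v=e_1\Theta(1)$ for some $\Theta\in\SL_r(B[X])$ with $\Theta(0)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Bass's stable range theorem gives $\Um_r(D)=e_1\E_r(D)$, which settles the case $B=D$. In the other case, use (b) to choose $\alpha(X)\in\Um_2(B[X])$ with $\alpha(0)=(1,0)$ and $\alpha(1)=\omega$. For a form $F$ of degree $e$ we have $F(\omega)=F/\ell^e$. Assume first that $r\ge3$.

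\smallskip\noindent\textbf{Step 1.} We extend $v$ to $\PP^1_D$. By prime avoidance, after elementary operations the ideal $I=(v_2,\dots,v_r)$ has height $\ge r-1$. Since $\dim\PP^1_D\le r-1$, the scheme $Z=\Spec B/I$ is closed in $\PP^1_D$. It is disjoint from $V(h)$. By Serre's vanishing theorem there is a form $F_1$ of large degree that restricts to $v_1\ell^{\deg F_1}$ on $Z$ and to a power of $h'$ on $V(h)$. As $F_1(\omega)\equiv v_1\pmod I$, we may assume $v_1=F_1(\omega)$.

Now $V(F_1)$ misses $V(h)$, so $V(F_1)=\Spec B/v_1B$. This scheme is affine and proper over $D$, hence finite over $D$. Choose $e$ so that, in each degree $\ge e$, the map $F\mapsto F(\omega)$ from forms to $B/v_1B$ is onto. Adding multiples of $v_1$ to the other entries, we arrange that
\[v=F(\omega),\qquad F=(F_1,\dots,F_r),\qquad \deg F_2=2e,\quad \deg F_j=e\ \ (j\ge3).\]
The $F_j$ have no common zero on $\PP^1_D$. So substituting a unimodular pair in $F$ always gives a unimodular row.

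\smallskip\noindent\textbf{Step 2.} Let $\p\in\Spec D$. The ring $(B/v_1B)_\p$ is semilocal, so some element $v_2+\sum_{j\ge3}c_jv_j$ is a unit in it. Write $c_j=G_j(\omega)$, with forms $G_j$ of degree $e$ over $D_\p$. The two forms $F_1$ and $F_2+\sum_{j\geq 3} G_jF_j$ have no common zero on $\PP^1_{D_\p}$. Hence, for any unimodular pair $\beta$ over a $D_\p$-algebra, $F(\beta)$ is elementarily equivalent to a row whose first two entries are comaximal. Since $r\ge3$, it is elementarily equivalent to $e_1$.

Theorem \ref{tools}(2) therefore applies to $F(\alpha(X))$. It shows that $v=F(\omega)$ is elementarily equivalent to $F(1,0)\in\Um_r(D)=e_1\E_r(D)$. This proves (1), and (2) for $r\ge3$.

\smallskip\noindent\textbf{Step 3.} Let $r=2$ and let $D$ be a field. Clearing denominators and removing a common factor, write $v=cF(\omega)$, where $c\in B^*$ and $F$ is a pair of coprime forms of equal degree. The unimodular pair $cF(\alpha(X))$ is the first row of some $\sigma(X)\in\SL_2(B[X])$. One entry of $cF(1,0)$ is a unit. So $e_1\sigma(0)=e_1\epsilon(1)$ for some $\epsilon\in\E_2(B[X])$ with $\epsilon(0)=1$. Take $\Theta=\epsilon(X)\sigma(0)^{-1}\sigma(X)$.
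\end{proof}

The next lemma moves a path of unimodular elements from the normalization into a given submodule. Its hypothesis is the module form of \eqref{cusp}.

\begin{lemma}\label{path}
Let $B$ be a ring, $V=B\oplus B\oplus V_1$ a projective $B$-module, and $e=(1,0,0)$. Let $N\subset V$ be an additive subgroup with $N+gV=V$ and $g^\nu V\subset N$, where $g\in B$ and $\nu\geq 1$.
\begin{enumerate}[\rm(1)]
\item $N$ contains a unimodular element of $V$.
\item Let $\epsilon\in\Aut(V[X])$ satisfy $e\epsilon(0),e\epsilon(1)\in N$. Then there is $z\in N[X]$, with $z(0)=e\epsilon(0)$ and $z(1)=e\epsilon(1)$, such that the first two coordinates of $z\epsilon^{-1}$ are comaximal. In particular $z\in\Um(V[X])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $(a,c,*)\in N$ congruent to $e$ modulo $g$. Since $g$ is a unit modulo $a$, adding a multiple of $g^\nu$ to $c$ makes $c\equiv1\pmod a$.

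(2) Put $w=e\epsilon$, and write $w=(1-X)w(0)+Xw(1)+X(1-X)w'$. Replace $w'$ by an element of $N[X]$ congruent to it modulo $g$. This gives $z_0\in N[X]$ with $z_0\equiv w$ modulo $f=X(1-X)g$. Then $z_0\epsilon^{-1}=(a,c,*)$ with $a\equiv1\pmod f$. Choose $b\in B[X]$ with $c+f^\nu b\equiv1\pmod a$, and take $z=z_0+(0,f^\nu b,0)\epsilon$.
\end{proof}

\noindent\textbf{Notation.} Let $A$ and $s$ be as in Lemma \ref{structure}. A \emph{lattice} in an $A_s$-module $N$ is a finitely generated $A$-submodule $N_0$ with $(N_0)_s=N$. Any finitely generated $A$-submodule of $N$ is carried into $N_0$ by a power of $s$. A subset of $N$ is \emph{dense} if it meets $x+N_0$ for every $x\in N$ and every lattice $N_0$. Finite products of dense subsets are dense. Surjective linear maps take lattices to lattices, so the preimage of a dense subset under such a map is dense.

\begin{proposition}\label{approx}
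Fix $i$ and let $r\ge\max\{2,d_i+1\}$. Let $N\subset B_i^r$ be an $A_i$-submodule that generates $B_i^r$ over $B_i$. Then $N\cap\Um_r(B_i)$ is dense in $N$.
\end{proposition}
\begin{proof}
Replace $R$ and $A$ by the domains $R/\p_i$ and $A/\q_i$, and write $D,B,g$ for $D_i,B_i,g_i$. By \eqref{star} we have $N+gB^r=B^r$ and $g^\nu B^r\subset N$. Lemma \ref{path}(1) gives $y_0\in N\cap\Um_r(B)$. If $s$ is a unit of $R$, then $N$ is the only lattice and we are done.

Otherwise put $S=1+sR$, and let a prime denote localization at $S$. Then $D'$ is a domain. By \eqref{drop}, $\dim D'\le r-2$ and $\dim B'\le r-1$. Fix $x\in N$ and a lattice $N_0$.

\smallskip\noindent\textbf{Step 1.} We find $y_1\in x+N_0$ that is unimodular over $B'$. Put $N_1=N_0+Ax$, and choose $k\ge1$ with $s^kN_1\subset N_0$. By \eqref{star}, $B'/gB'$ is a localization of a quotient of $A$. The image of $N_1$ in $(B/gB)^r$ localizes to $(B'/gB')^r$. Apply Theorem \ref{EE}(1) to this image and the pair $(s^k,x)$, on $\Spec B'/gB'$. We get $x_1\in x+s^kN_1$ that is unimodular over $B'/gB'$.

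Choose $l$ so that $a=s^lg^\nu\in s^kA$. Then $A_a=B_g$ and $(N_1)_a=B_g^r$. Apply Theorem \ref{EE}(1) to $N_1$ and $(a,x_1)$, on $\Spec B'_g$. We get $y_1\in x_1+aN_1$ that is unimodular over $B'_g$. As $y_1\equiv x_1\pmod g$, it is unimodular over $B'$.

\smallskip\noindent\textbf{Step 2.} We join $y_0$ to $y_1$. By Proposition \ref{rows}(2), $y_j=e_1\Theta_j(1)$ with $\Theta_j\in\SL_r(B'[X])$ and $\Theta_j(0)=1$. Apply Lemma \ref{path}(2) to $N'\subset (B')^r$ and $\epsilon=\Theta_0(1-X)\Theta_1(X)$. We obtain
\[z(X)=(1-X)y_0+Xy_1+X(1-X)n(X)\in\Um_r(B'[X]),\qquad n\in N'[X].\]
Choose $u\in S$ such that $un\in N[X]$ and $z$ is unimodular over $B_u[X]$.

\smallskip\noindent\textbf{Step 3.} Let $N_2$ be the $A$-span of $y_0-y_1$ and the coefficients of $un$. Increase $k$ so that $s^kN_2\subset N_0$. Since $u$ and $s$ are comaximal, there is $\lambda\in u^2R$ with $1-\lambda\in s^kR$. Put $y=z(\lambda)$. Then
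\begin{align*}
y-y_1&=(1-\lambda)\bigl(y_0-y_1+\lambda n(\lambda)\bigr)\in s^kN_2\subset N_0,\\
y-y_0&=\lambda\bigl(y_1-y_0+(1-\lambda)n(\lambda)\bigr)\in uN .
\end{align*}
The first relation gives $y\in x+N_0$. By the second, $y$ is unimodular over $B/uB$. It is also unimodular over $B_u$, so $y\in\Um_r(B)$.
\end{proof}

We can now prove (C1), with a separate bound on each component.

\begin{theorem}\label{basic}
Let $A$ be an admissible $R$-algebra and $M$ an $A$-module. Suppose that
\[\mu_\q(M)\ge\max\{2,\ \dim R/(\q\cap R)+1\}\]
for every minimal prime $\q$ of $A$. Then $M$ has a basic element.
\end{theorem}
\begin{proof}
Basic elements lift modulo the nilradical, so we may assume that $A$ is reduced. Put $r_i=\mu_{\q_i}(M)$, take $s$ as in Lemma \ref{structure}, and write $M_s=\prod M_i$. As $\wt C_i$ is a principal ideal domain, $M\otimes_A\wt C_i$ maps onto $\wt C_i^{\,r_i}$. After enlarging $s$, we get surjections $M_i\otimes_{A_i}B_i\to B_i^{r_i}$. Let $N_i$ be the image of $M_i$.

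Every prime of $A_i$ lies under a prime of $B_i$. So an element of $M_i$ whose image in $B_i^{r_i}$ is unimodular is basic. By Proposition \ref{approx}, applied to each $N_i$, the basic elements of $M_s$ are dense.

If $\p\in\Spec A$ contains $s$ and $\q_i$, then $\dim A/\p\le d_i<r_i\le\mu_\p(M)$. Theorem \ref{EE}(1) gives $x\in M$ that is basic on $V(s)$. The image of $sM$ in $M_s$ is a lattice, so some $x'\in x+sM$ is basic on $\Spec A_s$. It is still basic on $V(s)$.
\end{proof}

\section{Cancellation of projective modules}\label{s4}

We first treat normal generic fibres. We join a unimodular element to $(1,0)$ on each of two open sets, and then correct the two paths so that they glue. The correction uses the familiar device of doubling a ring along an ideal.

\begin{proposition}\label{normal}
Let $A$ be a reduced admissible $R$-algebra whose generic fibres $C_i$ are normal. Let $P$ be a projective $A$-module of rank $n\ge d+1$. Then $\E(A\oplus P)$ acts transitively on $\Um(A\oplus P)$.
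\end{proposition}
\begin{proof}
Put $V=A\oplus P$ and $e=(1,0)$, and let $u=(a,p)\in\Um(V)$. Choose $s$ as in Lemma \ref{structure}, so that $A_i=B_i$ for all $i$ and $P_s$ is free. Put $S=1+sR$.

\smallskip\noindent\textbf{Step 1.} Proposition \ref{rows}(1) gives $u\in e\E(V_s)$. The space $\Spec S^{-1}A$ is the disjoint union of $V(s)$ and $\Spec S^{-1}A_s$, and both have dimension $\le d$. By Theorem \ref{EE}(1), some $p+aq$ is unimodular in $S^{-1}P$. Hence $u\in e\E(V_t)$ for some $t\in S$. We thus have paths
\[w_1\in e\E(V_s[X]),\qquad w_2\in e\E(V_t[X]),\qquad w_j(0)=e,\quad w_j(1)=u .\]

\smallskip\noindent\textbf{Step 2.} For a ring $H$, let $H^\dagger$ be the ring of pairs of polynomials in $H[X]$ that are congruent modulo $X(1-X)$. It is free of rank two over $H[X]$. The pair $(w_1,w_2)$ is a unimodular row of length $n+1$ over
\[(S^{-1}A_s)^\dagger=\prod_i B_i\otimes_{D_i}(S^{-1}D_i)^\dagger .\]
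By \eqref{drop}, $\dim(S^{-1}D_i)^\dagger\le d$. So this row is elementarily equivalent to $e$, by Proposition \ref{rows}(1). In other words, $w_j=e\prod_lE_l(c_{lj})$ for $j=1,2$. Here $E_l(c)$ is an elementary matrix with entry $c$ in a position depending only on $l$, and $c_{l1}\equiv c_{l2}$ modulo $X(1-X)$. Put
\[\Theta(Y)=\prod_lE_l\bigl((1-Y)c_{l1}+Yc_{l2}\bigr),\qquad\theta(Y)=\Theta(0)^{-1}\Theta(Y).\]
After replacing $t$ by a multiple in $S$, we have $\theta\in\E(V_{st}[X,Y])$ and
\[\theta(0)=1,\qquad w_1\theta(1)=w_2,\qquad\theta\equiv1\pmod{X(1-X)} .\]

\smallskip\noindent\textbf{Step 3.} Choose $\lambda\in t^kR$ with $1-\lambda\in s^kR$, where $k$ is large. Apply Theorem \ref{tools}(1) to $\theta(Y)$ over $A_s[X]$, and to $\theta(1)^{-1}\theta(1-Y)$ over $A_t[X]$. We find $\alpha_1\in\E(V_s[X])$ and $\alpha_2\in\E(V_t[X])$ that localize to $\theta(\lambda)$ and $\theta(1)^{-1}\theta(\lambda)$ respectively.

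We may take both to be the identity at $X=0$ and $X=1$. For $\alpha_2$ this holds because $A_t\to A_{st}$ is injective. Each map $B_i\to(B_i)_t$ is injective unless its target is zero, and in that case we take the $i$-th component of $\alpha_1$ to be $1$.

The elements $w_1\alpha_1$ and $w_2\alpha_2$ agree over $A_{st}[X]$. They glue to $w\in\Um(V[X])$ with $w(0)=e$ and $w(1)=u$. Locally on $\Spec A$, the element $w$ lies in the elementary orbit of $e$. Theorem \ref{tools}(2) gives $u\in e\E(V)$.
\end{proof}

\begin{theorem}\label{cancel}
Let $A$ be an admissible $R$-algebra and $P$ a projective $A$-module of rank $n\ge d+1$. Then $\E(A\oplus P)$ acts transitively on $\Um(A\oplus P)$. In particular, $P$ is cancellative.
\end{theorem}
\begin{proof}
By Theorem \ref{basic} we can write $V=A\oplus P=A\oplus A\oplus P_1$. So any element of $V$ whose first coordinate is a unit lies in $e\E(V)$. Since elementary automorphisms lift modulo the nilradical, we may assume that $A$ is reduced.

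Take $s$ as in Lemma \ref{structure}, and put $B=\prod B_i$ and $g=(g_i)$. For large $k$, the element $b=s^kg$ satisfies $b^j\in A$ for $\nu\le j<2\nu$, and hence for all $j\ge\nu$. Put $A^+=A[b]\subset B$. Then
\[A^+_s=B,\qquad A^+=A+bA^+,\qquad b^\nu A^+\subset A .\]
Thus $A^+$ satisfies the hypothesis of Proposition \ref{normal}. Adjoining $b^{\nu-1},\dots,b$ in turn shows that $A\subset A^+$ is subintegral.

Let $u\in\Um(V)$ and $V^+=V\otimes_AA^+$. Proposition \ref{normal} gives $\epsilon\in\E(V^+[X])$ with $\epsilon(0)=1$ and $e\epsilon(1)=u$. By Lemma \ref{path}(2) there is $z\in V[X]$, with $z(0)=e$ and $z(1)=u$, such that the first two coordinates of $z\epsilon^{-1}$ are comaximal. As $A^+$ is integral over $A$, the element $z$ is unimodular in $V[X]$.

Let $\m$ be a maximal ideal of $A$, and choose a basis of $(P_1)_\m$. Since $n+1\ge3$, the row $z\epsilon^{-1}$ lies in $e_1\E_{n+1}(A^+_\m[X])$, and so does $z$. By Theorem \ref{tools}(3), $z\in e_1\E_{n+1}(A_\m[X])$. Theorem \ref{tools}(2) now gives $u\in e\E(V)$.
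\end{proof}

\begin{remark}
Let $A$ be a possibly non-Noetherian ring that is either a graded $R$-subalgebra of $R[T,T^{-1}]$, or an $R$-subalgebra of $R[T]$ whose one-dimensional reduced generic fibres are cuspidal. The reduced generic fibres are finitely generated, so $A$ is a filtered union of finitely generated admissible subalgebras. Hence projective $A$-modules of rank $\ge d+1$ have unimodular elements, with no condition on the determinant, and Theorem \ref{cancel} holds for them.
\end{remark}

\section{Efficient generation of modules}\label{s5}

We first extend Proposition \ref{approx} from single elements to systems of generators. The notation is that of Lemma \ref{structure}.

\begin{proposition}\label{frames}
Let $L_1,\dots,L_r$ be invertible $A_i$-modules that become free over $B_i$, and let $m\ge r+d$. Then the surjections are dense in $\Hom(A_i^m,L_1\oplus\dots\oplus L_r)$.
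\end{proposition}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. It suffices to fix a surjection $\phi:A_i^m\to L_1\oplus\dots\oplus L_{r-1}$, and to show that the maps $\psi:A_i^m\to L_r$ for which $(\phi,\psi)$ is onto are dense.

The kernel $Q$ of $\phi$ is a direct summand of rank $m-r+1\ge d+1$. The module $Q\otimes B_i$ is stably free, hence free by Proposition \ref{rows}(1). So Proposition \ref{approx} applies to
\[N=\Hom(Q,L_r)\subset N\otimes B_i\cong B_i^{m-r+1}.\]
It shows that the surjections $Q\to L_r$ are dense in $N$. The restriction map $\Hom(A_i^m,L_r)\to N$ is onto, and $(\phi,\psi)$ is surjective exactly when $\psi|_Q$ is. The claim follows.
\end{proof}

\begin{theorem}\label{gen}
Let $A$ be an admissible $R$-algebra of dimension $d+1$. Then every $A$-module $M$ is generated by $e(M)$ elements.
\end{theorem}
\begin{proof}
We may assume that $A$ is reduced. Put $m=e(M)$ and $r_i=\mu_{\q_i}(M)$. Take $s$ as in Lemma \ref{structure}, and write $M_s=\prod M_i$. Call $i$ \emph{critical} if $r_i=m-d\ge1$ and $\dim A_i=d+1$ however much $s$ is enlarged.

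\smallskip\noindent\textbf{Step 1.} After enlarging $s$, every non-critical $i$ satisfies
\begin{equation}\label{forster}
\mu_\p(M_i)+\dim A_i/\p\le m\qquad\text{for all }\p\in\Supp M_i .
\end{equation}
By the definition of $m$, only the case where $\p$ corresponds to $\q_i$ and $\dim A/\q_i=d+1$ needs an argument. There is then a prime $\p'\supset\q_i$ with $\dim A/\p'=d$, so $1\le r_i\le\mu_{\p'}(M)\le m-d$. As $i$ is not critical, either $r_i<m-d$ or we can arrange $\dim A_i\le d$. Both give \eqref{forster}.

\smallskip\noindent\textbf{Step 2.} Let $i$ be critical. Then $C_i$ is a curve, and $\dim (D_i)_c=d$ for every non-zero $c\in D_i$. Let $\p\subset A$ be the contraction of a maximal ideal of $C_i$. The domain $A_i/\p A_i$ is finitely generated and algebraic over $D_i$, so it becomes finite after inverting some such $c$. Hence $\dim A/\p\ge d$. Equality holds because $\p$ is not minimal. Therefore $\mu_\p(M)\le m-d=r_i$.

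It follows that $M\otimes_AC_i$ has constant fibre dimension over the domain $C_i$, and is projective of rank $r_i$. By Serre's splitting theorem it is a direct sum of invertible modules, and these become free over $\wt C_i$. After enlarging $s$, Proposition \ref{frames} shows that the generating $m$-tuples are dense in $M_i^m$.

\smallskip\noindent\textbf{Step 3.} Let $\CP$ be the union of $V(s)$ and the sets $\Spec A_i$ with $i$ non-critical. Primes of $V(s)$ satisfy $\mu_\p(M)+\dim A/\p\le m$. By \eqref{forster} and Theorem \ref{EE}(2), some $x\in M^m$ generates $M$ at all primes of $\CP$.

The image of $sM^m$ in $M_s^m$ contains a product of lattices of the $M_i^m$. By Step 2, there is $x'\in x+sM^m$ that generates $M_i$ for critical $i$, and has the same image as $x$ in the other $M_i^m$. Then $x'$ generates $M$ at every prime.
\end{proof}

\section{Counterexamples}\label{s6}

In this section $C$ is a non-admissible curve over $K$, and $\wt C$ is smooth and geometrically connected. We use the projective bundle formula, the localization sequence, Milnor's Mayer--Vietoris sequence and the splitting principle; see \cite[Chapters II, III and V]{W}.

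If $K'/K$ is a field extension, then $C\otimes_KK'$ is a curve with normalization $\wt C\otimes_KK'$. For a $K'$-algebra $R$ we have $R\otimes_{K'}(C\otimes_KK')=R\otimes_KC$. So we are free to extend $K$ when constructing counterexamples.

\begin{lemma}\label{cases}
After extending $K$, one of the following holds.
\begin{enumerate}[\rm(I)]
\item $K$ is algebraically closed and $\wt C$ has positive genus.
\item $\wt C$ has geometric genus zero and is not admissible.
\item $\wt C$ is admissible, and it has two points $T=0$ and $T=1$ with the same image in $\Spec C$.
\item $\wt C$ is admissible and $K$ has characteristic $p>0$. For some $a\in K\setminus K^p$, the point $T^p=a$ lies on $\wt C$, and its image in $\Spec C$ is $K$-rational.
\end{enumerate}
Here $T$ is a coordinate on $\PP^1_K\supset\Spec\wt C$.
\end{lemma}
\begin{proof}
If the geometric genus is positive, pass to $\overline K$. Apart from (II), there remains the case where $\wt C$ is admissible and $C$ is not cuspidal. If two distinct $K$-homomorphisms $\wt C\to\overline K$ agree on $C$, then (III) holds over $\overline K$. Otherwise the normalization map is radicial, and some residue field extension $\kappa\subsetneq l$ is purely inseparable. Choose $\kappa\subset K'\subset l$ with $[l:K']=p$. The surjection $\wt C\otimes_KK'\to l$ maps $C\otimes_KK'$ onto $K'$, which gives (IV).
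\end{proof}

\noindent\textbf{Notation.} In cases (I) and (II) put $C'=\wt C$. In cases (III) and (IV), let $\Lambda$ be the quotient $K[T]/(T^2-T)$, respectively $K[T]/(T^p-a)$, of $\wt C$, and let $C'\subset\wt C$ be the preimage of $K\subset\Lambda$. In every case $C\subset C'$.

Let $K(C)$ be the function field and $G=\Pic(\wt C\otimes_KK(C))$. We fix an integer $N\ge2$. It is arbitrary in (I) and (III), and equals $p$ in (IV). In (II) we choose $N$ with $NG=0$. This is possible by a norm argument, since $\Spec\wt C$ becomes open in the affine line over a finite extension of $K$.

Let $y$ be an indeterminate, $k=K(y)$ and $F=K(C)(y)$. Let $Y=\PP^1_k\setminus\{x^N=y\}$. For $n\ge1$ let $\Sigma$ be the coordinate ring of $Y^n$, and write $\Sigma_L=\Sigma\otimes_kL$. Put
\[W=\Sigma_F\otimes_KC,\qquad W'=\Sigma_F\otimes_KC',\qquad m=n+1=\dim W .\]
Let $\rr_j\subset\Sigma$ be the invertible ideal of the divisor $x_j=0$. The generic point of $C$ defines a smooth $F$-rational point of $C\otimes_KF$, with invertible ideal $\n$. In the Grothendieck groups of the rings above, put
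\[\xi_j=1-[\rr_j],\qquad\xi=\xi_1\cdots\xi_n,\qquad\eta=1-[\n].\]

\begin{lemma}\label{K}
Let $L\supset k$ be a field such that $L'=L[x]/(x^N-y)$ is a field.
\begin{enumerate}[\rm(1)]
\item Let $H$ be a smooth $L$-algebra for which $K_0(H)\to K_0(H\otimes_LL')$ is onto. Then
\[K_0(\Sigma\otimes_kH)=K_0(H)[\xi_1,\dots,\xi_n]/(\xi_j^2,\ N\xi_j:1\le j\le n).\]
\item $K_1(\Sigma_L)$ is generated by products of elements of $L^*$ with monomials in the $\xi_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $K_0((\PP^1)^n_H)=K_0(H)[\xi_1,\dots,\xi_n]/(\xi_j^2)$. The complement of $\Spec(\Sigma\otimes_k H)$ is the union of $n$ regular divisors $Z_j\cong(\PP^1)^{n-1}_{H\otimes L'}$. Restriction to $K_0(Z_j)$ is onto. By the projection formula, the push-forward of $K_0(Z_j)$ is the ideal generated by $[\mathcal O_{Z_j}]=1-(1-\xi_j)^N=N\xi_j$. Now apply the localization sequence.

(2) Put $U=Y_L^{n-1}$ and consider the exact sequence
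\[K_1(U\times\PP^1)\to K_1(U\times Y)\to K_0(U_{L'})\to K_0(U\times\PP^1).\]
The scheme $U_{L'}$ is open in an affine space, so $K_0(U_{L'})=\Z$. Its generator maps to $N\xi_n$, which has infinite order in $K_0(U)\oplus K_0(U)\xi_n$. So the first map is onto. The projective bundle formula and induction on $n$ finish the proof.
\end{proof}

\begin{proposition}\label{class}
\begin{enumerate}[\rm(1)]
\item The class $\eta\xi\in K_0(W')$ is non-zero and is killed by $N$. In cases \textup{(I)} and \textup{(III)} its order is exactly $N$.
\item If $N$ divides $m!$, then the group $K_0(W')$ is generated by classes of invertible modules $\mathcal L$ with $([\mathcal L]-1)^m=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma \ref{K} gives $N\xi_j=0$. In Steps 1--3 we prove (1), and we show that the ring $K_0(W')$ is generated by the $\xi_j$ and $K_0(C'\otimes_KF)$.

\smallskip\noindent\textbf{Step 1.} Consider cases (I) and (II). The fields $F$ and $F[x]/(x^N-y)$ are purely transcendental over $K(C)$. So $\wt C$ has Picard group $G$ over both of them. Lemma \ref{K}(1) gives
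\[K_0(W')=(\Z\oplus G)[\xi_1,\dots,\xi_n]/(\xi_j^2,N\xi_j).\]
The order of $\eta\xi$ is therefore the order in $G/NG$ of the class of the diagonal point $\Delta$. Let $\overline C$ be the regular completion of $\Spec\wt C$.

In case (I), $G$ is a quotient of $\Pic(\overline C\times\overline C)$ by classes of fibres of the two projections. The action of correspondences gives a homomorphism from $G$ to the endomorphism ring of the Jacobian, which sends $\Delta$ to the identity. That ring is a non-zero free $\Z$-module of finite rank, so its identity has order $N$ modulo $N$.

In case (II) we must show that $\Delta\ne0$ in $G$. Suppose otherwise. As $K(C)/K$ is a regular extension, $\Delta$ is then linearly equivalent on $\overline C_{K(C)}$ to the base change of a divisor $Z$ of $\overline C$ supported at infinity. We have $\deg Z=1$. Also $h^0(Z)\ge2$, because the effective divisor $\Delta$ is not defined over $K$. Hence $\overline C\cong\PP^1_K$, and the existence of $Z$ gives $\Pic\wt C=0$. This contradicts (II).

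\smallskip\noindent\textbf{Step 2.} Consider cases (III) and (IV). Here $F=k(t)$, where $t$ is the copy of $T$ in $K(C)$. Put $\wt W=\Sigma_F\otimes_K\wt C$. The ring $W'$ is the fibre product of $\wt W$ and $\Sigma_F$ over $\Sigma_F\otimes_K\Lambda$. We get an exact sequence of $K_0(\Sigma_F)$-modules
\[K_1(\wt W)\to K_1(\Sigma_F\otimes\Lambda)\xrightarrow{\ \partial\ }K_0(W')\to K_0(\wt W)\oplus K_0(\Sigma_F)\to K_0(\Sigma_F\otimes\Lambda).\]
We have omitted $K_1(\Sigma_F)$ on the left, since it maps through $K_1(\wt W)$.

The curve $\wt C$ has trivial Picard group over every extension of $K$. By Lemma \ref{K}(1), $K_0(\wt W)=K_0(\Sigma_F)$, and this group injects into $K_0(\Sigma_F\otimes\Lambda)$. Hence $K_0(W')=K_0(\Sigma_F)+\operatorname{im}\partial$. By Lemma \ref{K}(2), the $K_0(\Sigma_F)$-module $\operatorname{im}\partial$ is generated by $\partial((F\otimes\Lambda)^*)$, which comes from $K_0(C'\otimes_KF)$. This proves the generation statement.

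With $\ell$ as in Definition \ref{std} and $T=T_0/T_1$, the ideal $\n(\wt C\otimes_KF)$ is generated by $(T_0-tT_1)/\ell$. The image of this element in $F\otimes\Lambda$ is $\tau=c(T-t)$, with $c\in\Lambda^*$. So $\eta\xi=\pm\partial(\tau\xi)$. To prove (1), it suffices to find a homomorphism
\[\varphi:K_1(\Sigma_F\otimes\Lambda)\to\Z/N\]
that kills the image of $K_1(\wt W)$ and satisfies $\varphi(\tau\xi)=1$.

\smallskip\noindent\textbf{Step 3.} For a smooth algebra $\Omega$ over a field $L$, and $b\in L$, let
\[\res_b:K_1(\Omega\otimes_LL(t))\to K_0(\Omega)\]
be the boundary map of the localization sequence along $t=b$. It is natural in $\Omega$ and $K_0(\Omega)$-linear, and it sends $f\in L(t)^*$ to its order at $b$. For $L$ as in Lemma \ref{K}, let $\tc:K_0(\Sigma_L)\to\Z/N$ be the coefficient of $\xi$. We take $\Omega=\Sigma\otimes_K\wt C$, so that $\wt W=\Omega\otimes_kk(t)$.

In case (III) we have $\Lambda=K\times K$, and we put
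\[\varphi(\gamma_0,\gamma_1)=\tc(\res_0\gamma_0-\res_0\gamma_1).\]
For $\gamma\in K_1(\wt W)$, the class $\res_0\gamma\in K_0(\Omega)=K_0(\Sigma)$ has the same restriction to $T=0$ and to $T=1$. So $\varphi$ kills the image of $\gamma$. Since $\tau=(-c_0t,\,c_1(1-t))$ with $c_0,c_1\in K^*$, we have $\varphi(\tau\xi)=1$.

In case (IV) write $\Lambda=K(\vartheta)$ with $\vartheta^p=a$, and let $L=k(\vartheta)$. Then $\Sigma_F\otimes\Lambda=\Sigma_L\otimes_LL(t)$, and we put $\varphi=\tc\circ\res_\vartheta$. As $\tau=c(\vartheta-t)$, we have $\varphi(\tau\xi)=1$. The map from $\wt W$ factors through the flat extension $\Omega_L\otimes_LL(t)$. Under extension of scalars to $L$, the divisor $t^p=a$ pulls back to $p$ times the divisor $t=\vartheta$. So for $\gamma\in K_1(\wt W)$, the class $\res_\vartheta(\gamma_L)\in K_0(\Omega_L)$ is $p$ times the boundary of $\gamma$ along $t^p=a$. Since $N=p$, naturality shows that $\varphi$ kills the image of $\gamma$.

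\smallskip\noindent\textbf{Step 4.} We prove (2). The ring $C'\otimes_KF$ has dimension one. So its $K_0$ is generated by classes $1-\eta'$ of invertible modules, and these satisfy $\eta'^2=0$. Thus the group $K_0(W')$ is generated by classes $[\mathcal L]=(1-\eta')\prod_j(1-\xi_j)^{a_j}$. Now $[\mathcal L]-1$ lies in the ideal generated by the $m$ elements $\eta',\xi_1,\dots,\xi_n$, all of square zero. Hence $([\mathcal L]-1)^m$ is a multiple of $m!\,\eta'\xi$, which vanishes when $N$ divides $m!$.
\end{proof}

\begin{theorem}\label{counter}
Let $C$ be a non-admissible curve over $K$ with smooth and geometrically connected normalization. In each assertion below, $R$ is a regular domain of dimension $d$ containing $K$, and $A=R\otimes_KC$.
\begin{enumerate}[\rm(1)]
\item For every $d\ge1$ there is an $R$ such that $A$ has a projective module of rank $d+1$ without a unimodular element, and an ideal $J$ that cannot be generated by $e(J)$ elements.
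\item For infinitely many $d$ there is an $R$ such that $A^{d+1}$ is not cancellative. In cases \textup{(I)} and \textup{(III)} this holds for every $d\ge1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J=\n W+\sum_j\rr_jW$. This is a maximal ideal, and $W_J$ is regular of dimension $m$. If a projective module $Q$ of rank $m$ maps onto $J$, then its Koszul complex resolves $W/J$. So $\lambda_{-1}(Q)=\sum_j(-1)^j[\wedge^jQ]$ does not depend on $Q$. Computing with $P=\n W\oplus\bigoplus_j\rr_jW$, we get
\begin{equation}\label{koszul}
\lambda_{-1}(Q)=\eta\xi\quad\text{in }K_0(W)
\end{equation}
for every such $Q$. This class is non-zero by Proposition \ref{class}(1).

\smallskip\noindent\textbf{Step 1.} For (1) take $n=d$ and $R=\Sigma_F$, so that $A=W$. A projective module with a unimodular element has $\lambda_{-1}=0$. Hence $P$ has no unimodular element, and $W^{d+1}$ does not map onto $J$. On the other hand, $\mu_J(J)=d+1$ and $\mu_\p(J)=1$ for $\p\ne J$. So $e(J)=d+1$.

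\smallskip\noindent\textbf{Step 2.} For (2) take $n=d+1$, so that $m=d+2\ge3$. In cases (I) and (III) choose $N=m!$. In the other cases take any $m>N$ that is prime to $N$. In all cases $N$ divides $m!$, and
\begin{equation}\label{nonzero}
m\,\eta\xi\ne0\quad\text{in }K_0(W').
\end{equation}
Choose $0\ne s\in\rr_1$, and put $S=1+s\Sigma_F$ and $R=S^{-1}(\Sigma_F)_s$. Then $R$ is a regular domain of dimension $\le d$, and $A=S^{-1}W_s$. The space $\Spec S^{-1}W$ is the disjoint union of $V(s)$ and $\Spec A$, both of dimension $\le m-1$. By Theorem \ref{EE}(2), the entries of some row $v\in J^{\oplus m}$ generate $S^{-1}J$. Since $s\in J$, the row $v$ is unimodular over $A$.

Suppose that $A^{m-1}$ is cancellative. Then $v$ is the first row of an invertible matrix over $A$. Choose $u\in S$ such that this holds over $W_{su}$ and $v$ generates $J_u$. Use the matrix to patch the surjection $v:W_u^m\to J_u$ with a coordinate projection $W_s^m\to W_s=J_s$. We obtain a surjection $Q\to J$, where $Q$ is projective of rank $m$ and both $Q_s$ and $Q_u$ are free.

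\smallskip\noindent\textbf{Step 3.} Put $\beta_j=[\wedge^jQ]-\binom mj$. This is the class of a two-term complex of projective modules that is exact over $W_s$. It is also the class of one that is exact over $W_u$. The tensor product of a complex of the first kind with one of the second kind is exact. Hence $\beta_i\beta_j=0$ for all $i,j$.

Let $\psi^j$ be the Adams operations, with $\psi^0$ the rank, and put $\rho=\sum_{j=0}^m(-1)^{m-j}\binom mj\psi^j$. This operation is additive, and $\rho([\mathcal L])=([\mathcal L]-1)^m$ for invertible $\mathcal L$. By the splitting principle, write $[Q]=\sum_{i=1}^m(1+z_i)$, where the $1+z_i$ are classes of line bundles. Let $\sigma_j$ be the $j$-th elementary symmetric function of the $z_i$.

For $j\geq1$, the class $\sigma_j$ is an integral linear combination of the $[\wedge^iQ]$ of rank zero, hence of the $\beta_i$. So any product of two of the $\sigma_j$ vanishes. Also $\lambda_{-1}(Q)=(-1)^m\sigma_m$. Newton's identity and \eqref{koszul} give
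\[\rho([Q])=\sum_iz_i^m=(-1)^{m-1}m\,\sigma_m=-m\,\eta\xi .\]
But $\rho$ vanishes on $K_0(W')$ by Proposition \ref{class}(2). This contradicts \eqref{nonzero}, so $A^{d+1}$ is not cancellative. Finally $\dim R=d$, since otherwise $\dim A\le d$ and Bass's cancellation theorem would apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{C}]
Let $C$ be admissible. The algebra $R\otimes_KC$ is flat and finitely generated over $R$, has dimension $d+1$, and has admissible curves as generic fibres. So Theorem \ref{A} applies. The converse in Theorem \ref{B} is Theorem \ref{counter}.

Part (1) of the corollary follows from Lemma \ref{sub} and Theorem \ref{A}. In (2), the ring $\wt C$ is a polynomial ring by Lemma \ref{sub}, so Theorem \ref{counter} applies. For (3), the curve $K[T^2-T,T^3-T^2]$ falls under case (III).
\end{proof}

\begin{remark}
Theorem \ref{B} concerns all base rings at once. A non-admissible curve may satisfy the three statements over a particular base; by Theorem \ref{EE} and \eqref{drop}, this happens when $R$ is local. In cases (II) and (IV) we have not determined the exact set of dimensions $d$ in which cancellation fails.
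\end{remark}

\end{document}
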